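\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2}

\begin{document}

\title{Embeddings of $3$-manifold groups into the Brin--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belk, Bleak and Matucci show in \cite{BBM} that each finitely generated virtually special group lies in some Brin--Thompson group $nV$, and Salo shows that $2V$ is enough. Among aspherical $3$-manifolds, this accounts only for the nonpositively curved ones. We show that every graph manifold group embeds into $3V$, as does the group of every closed $\SL$-manifold, and that the group of every Sol-manifold embeds into $4V$. In particular, $4V$ contains the fundamental group of every closed aspherical $3$-manifold which is not a Nil-manifold.
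\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and context}
Brin introduces in \cite{Brin} the higher-dimensional versions $nV$ of R.~Thompson's group $V=1V$. Let $\CS=\{0,1\}^\omega$ be the Cantor set, and call a subset $u_1\CS\times\dots\times u_n\CS$ of $\CS^n$ a \emph{brick}. An element of $nV$ is a homeomorphism which takes the bricks of one finite partition of $\CS^n$ to those of another by replacing prefixes. These groups are finitely presented and simple \cite{HM,BrinBaker}, and it is natural to ask which of the classical groups of geometry they contain.

For $V$ itself there are strong restrictions. Bleak and Salazar-D\'{\i}az show in \cite{BSD} that $V$ has no subgroup $\Z^2*\Z$, which rules out graph manifold groups. Cyclic subgroups of $V$ are undistorted \cite{Cent}, which rules out the groups of Sol-manifolds. Neither restriction survives in $2V$. Callard and Salo find a distorted element in \cite{CallardSalo}, and one has the following result, proved in \cite{BBM} with a dimension depending on the group and in \cite{Salo} in dimension two.

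\begin{theorem}[Belk--Bleak--Matucci, Salo]\label{thm:raag}
Every finitely generated right-angled Artin group embeds into $2V$.
\end{theorem}

The link with $3$-manifolds comes from special cube complexes \cite{HW,Agol,Wise,PW}.

\begin{theorem}[Agol, Wise, Przytycki--Wise]\label{thm:special}
Let $M$ be a compact orientable aspherical $3$-manifold with empty or toroidal boundary. If the geometric decomposition of $M$ has a hyperbolic piece, then a finite index subgroup of $\pi_1(M)$ embeds into a finitely generated right-angled Artin group.
\end{theorem}

This route stops at nonpositive curvature. Liu shows in \cite{Liu} that a graph manifold group virtually embeds into a right-angled Artin group only if the manifold is nonpositively curved, and Leeb gives in \cite{Leeb} closed graph manifolds which are not. Four families of closed aspherical manifolds are thus left out: these graph manifolds, and the manifolds with geometry $\SL$, Sol or Nil (see \cite{AFW}).

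\subsection{Our results, and what remains}
We settle the embedding problem for the first three families. All manifolds are connected. By a \emph{graph manifold} we mean a compact orientable irreducible $3$-manifold with empty or toroidal boundary, neither Seifert fibred nor a Sol-manifold, all of whose JSJ pieces are Seifert fibred.

\begin{theorem}\label{thm:graph}
If $M$ is a graph manifold, or a closed Seifert fibred manifold with hyperbolic base orbifold, then $\pi_1(M)$ embeds into $3V$.
\end{theorem}

\begin{theorem}\label{thm:sol}
If $A\in\mathrm{GL}_2(\Z)$ has no eigenvalue of modulus one, then $\Z^2\rtimes_A\Z$ embeds into $4V$.
\end{theorem}

We know of no earlier example of a polycyclic subgroup of exponential growth in a Brin--Thompson group. Together with Theorems \ref{thm:raag} and \ref{thm:special}, these results give our main theorem.

\begin{theorem}\label{thm:main}
Let $M$ be a compact aspherical $3$-manifold with empty or toroidal boundary, and suppose that $M$ is not a closed Nil-manifold.
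\begin{enumerate}
\item There is an embedding of $\pi_1(M)$ into $4V$.
\item If $M$ is not a closed Sol-manifold, there is an embedding of $\pi_1(M)$ into $3V$.
\end{enumerate}
\end{theorem}

Our constructions do not reach the Nil-manifolds, and we make no claim about them.

In each case we let the group act on tuples of finite words so that every generator rewrites only a bounded prefix of each word. In Section \ref{sec:prefix} we turn such an action into an embedding by enlarging each finite word to a copy of the Cantor set. This is the device by which Bleak, Matucci and Neunh\"offer \cite{BMN} embed Lehnert's group of quasi-automorphisms of the binary tree into $V$. In dimension one, general criteria of this kind are given by Jaspars \cite{Jaspars} and by Bodart, D'Angeli, Perego and Rodaro \cite{BDPR}.

The difficulty is that in the usual normal forms a generator sets off carries which travel arbitrarily far. For graph manifolds (Section \ref{sec:graph}) we choose coset representatives so that every carry dies by the third syllable. For Sol (Section \ref{sec:sol}) we keep the long carries, but store the digits so that the far end of a carry can be changed without passing through the digits before it.

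Hume and Sisto show in \cite{HS} that graph manifold groups embed quasi-isometrically into a product of three trees, and Theorem \ref{thm:graph} may be seen as an algebraic counterpart. We do not know whether its dimension is the least possible.

\begin{question}
Does every graph manifold group embed into $2V$?
\end{question}

\section{Groups of prefix maps}\label{sec:prefix}

In this section we give the criterion used for both of our embeddings. Groups act on the left throughout.

\subsection{Prefix maps and stacks}
Let $\Sigma$ be a finite alphabet. A \emph{box} in $(\Sigma^*)^n$ is a product of $n$ regular languages, and a \emph{regular set} is a finite union of boxes. Regular sets form a Boolean algebra. A function on a regular set is \emph{regular} if it takes finitely many values, each on a regular set.

A \emph{prefix map} is a map into $(\Sigma^*)^n$ whose domain is a finite disjoint union of boxes $u_1L_1\times\dots\times u_nL_n$, on each of which it has the form
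\begin{equation}\label{eq:piece}
(u_1w_1,\dots,u_nw_n)\mapsto(v_1w_1,\dots,v_nw_n)\qquad(w_i\in L_i)
\end{equation}
for fixed words $u_i,v_i$. Images and preimages of regular sets under prefix maps are regular. Compositions of prefix maps, and inverses of injective ones, are prefix maps. So is a map which agrees with a prefix map on each of finitely many regular sets covering its domain. We freely adjoin a coordinate ranging over a finite set, since it can be written as an extra first letter of the first word.

Let $S$ be an infinite regular language in which no word is a proper prefix of another, and fix $o\in S$. A \emph{stack} over $S$ is a sequence $(s_1,s_2,\dots)$ in $S$ with almost all terms equal to $o$. We write it as the word $s_1s_2\cdots$ with the terminal $o$'s omitted, so that the set $S^{(\infty)}$ of stacks is a regular language.

A regular function of the first term $s_1$ is a regular function of the stack. The following operations are prefix maps: pushing a fixed word of $S$ onto the front, popping it off, and applying to $s_1$ a prefix map with values in $S$. (The omission of terminal $o$'s affects each operation on finitely many words only.) Taking $S=1^*0$ and $o=0$, we get the set $\N^{(\infty)}$ of stacks of non-negative integers, on which adding $1$ to the first term is a prefix map.

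\subsection{From prefix maps to elements of $nV$}

\begin{theorem}\label{thm:criterion}
If a finitely generated group $G$ acts faithfully by prefix maps on a non-empty regular set $Z\subseteq(\Sigma^*)^n$, then $G$ embeds into $nV$.
\end{theorem}

\begin{proof}
Choose a homomorphism $\mu$ from $\Sigma^*$ onto a finite monoid $Q$ which recognises all the languages $L_i$ and $u_iL_i$ occurring in \eqref{eq:piece} for a finite generating set. Then $Z$ is a union of fibres of $\mu\colon(\Sigma^*)^n\to Q^n$.

The \emph{options} at $p\in Q$ are the pairs $(a,q)\in\Sigma\times Q$ with $\mu(a)q=p$, together with one further option \emph{stop} if $p=1$. We say that $(a,q)$ leads to $q$. A word $w$ with $\mu(w)=p$ is the same thing as a finite sequence of consecutive options which starts at $p$ and ends with \emph{stop}. As $\mu$ is onto, there is such a sequence for every $p$.

For each $p$, label the options at $p$ bijectively by the words of a complete binary prefix code, using the empty word if there is only one option. Let $\kappa(w)$ be the concatenation of the labels of the options of $w$. Thus
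\[
\kappa(uw)=\kappa(u;\mu(w))\,\kappa(w),
\]
where $\kappa(u;q)$ depends only on $u$ and $q$. Two sequences of options from $p$ which disagree somewhere have incomparable labels. Hence the cones $\kappa(w)\CS$ with $\mu(w)=p$ are pairwise disjoint. Moreover, if $p=\mu(u)q$, then such a cone lies in $\kappa(u;q)\CS$ when $w\in u\,\mu^{-1}(q)$, and misses it otherwise.

These cones have dense union. Indeed, given a binary word $x$, decode $x0^\omega$ into options, starting at $p$. Since \emph{stop} can be reached from everywhere, the decoding cannot go on forever through empty labels. So either we stop, or we consume all of $x$ and may then complete the sequence in any way. In both cases we find a cone $\kappa(w)\CS$ which meets $x\CS$.

Now let $Y=\mu(Z)\times\CS^n$. The map
\[
Z\times\CS^n\to Y,\qquad (w,x)\mapsto\bigl(\mu(w);\ \kappa(w_1)x_1,\dots,\kappa(w_n)x_n\bigr)
\]
is injective with dense image $Y_0$. Let $G$ act on $Y_0$ through the factor $Z$. Subdivide the pieces \eqref{eq:piece} of a generator so that each $L_i$ is a single fibre $\mu^{-1}(q_i)$. Such a piece corresponds to the intersection of $Y_0$ with a brick with prefixes $\kappa(u_i;q_i)$, and its image to the intersection of $Y_0$ with a brick with prefixes $\kappa(v_i;q_i)$. The generator acts between them by replacing these prefixes.

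The domain bricks are finitely many clopen sets which partition $Y_0$, so they partition $Y$. The same holds for the range bricks. Thus each generator extends to a homeomorphism of $Y$ given by prefix replacements. By density the extensions define an action of $G$, and it is faithful. Identifying the finitely many cubes of $Y$ with the bricks of a partition of $\CS^n$ gives the embedding.
\end{proof}

We also need a well-known closure property (see \cite{BBM}).

\begin{lemma}\label{lem:finite}
If a finite index subgroup of $G$ embeds into $nV$, then $G$ embeds into $n'V$ for every $n'\geq n$.
\end{lemma}

\begin{proof}
If the index is $k$, then $G$ embeds into $nV\wr\mathrm{Sym}(k)$, which acts faithfully by prefix replacements on $k$ bricks partitioning $\CS^n$. Further coordinates are left unchanged.
\end{proof}

\section{An embedding into $3V$ for HNN extensions of $F\times\Z$}\label{sec:graph}

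Let $F$ be a free group of finite rank, and let $E$ be a non-empty finite set with a fixed-point-free involution $e\mapsto\bar e$. Let $b_e\in F$, for $e\in E$, be non-trivial elements which are not proper powers, with $b_d$ not conjugate to $b_e^{\pm1}$ for $d\neq e$. Put $H=F\times\gen z$, with $z$ of infinite order, and $P_e=\gen{b_e,z}$. Given isomorphisms $\theta_e\colon P_e\to P_{\bar e}$ with $\theta_{\bar e}=\theta_e^{-1}$, we form the multiple HNN extension
\begin{equation}\label{eq:G}
G=\bigl\langle H,\ t_e\ (e\in E)\ \big|\ t_{\bar e}=t_e^{-1},\ \ p\,t_e=t_e\,\theta_e(p)\ \ (p\in P_e)\bigr\rangle .
\end{equation}
For $d\in E$ write $f_d=\theta_{\bar d}(z)=b_d^{\alpha_d}z^{\gamma_d}$. We call $G$ \emph{transverse} if $\alpha_d\ne0$ for all $d$, and then we set $r_d=\gamma_d/\alpha_d$. We call $G$ \emph{central} if $f_d=z$ for all $d$, and then we set $r_d=0$. In this section we show that $G$ embeds into $3V$ in both cases. Multiplying the $t_e$ by elements of $F$, we may assume that each $b_e$ is cyclically reduced.

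\subsection{Syllables}
Adjoin a symbol $\infty$ to $E$, with $b_\infty=1$ and $P_\infty=\gen z$. For $e\in E$, the Schreier graph of $F/\gen{b_e}$ is a cycle labelled $b_e$ with trees attached. Let $y_e$ be the first letter of $b_e$. Deleting the corresponding edge of the cycle leaves a spanning tree, so the reduced words which end neither in $b_e$ nor in $y_e^{-1}$ form a transversal $R_e$ for $F/\gen{b_e}$. Let $R_\infty$ be the set of all reduced words.

A \emph{syllable} is a pair $(w,e)$ with $e\in E\cup\{\infty\}$ and $w\in R_e$, written as the word $we$. The syllables form a regular language $S$ in which no word is a proper prefix of another. We identify $(w,e)$ with the coset $wP_e$, so that $H$ acts on $S$; we write this action as $h\cdot s$. A letter $x$ of $F$ sends $(w,e)$ to $(xw,e)$, freely reduced, apart from the finitely many cases in which a deleted edge is crossed. Hence $H$ acts by prefix maps.

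Put $S_0=S$ and $P_0=H$. For $d\in E$ put $S_d=S\setminus\{(1,d)\}$, a set invariant under $P_d$. A \emph{section} is a map $\sigma_d\colon S_d\to H$ with $\sigma_d(w,e)\in wP_e$. It determines \emph{carries} $c_d(h,s)\in P_e$, for $h\in P_d$ and $s=(w,e)\in S_d$, by
\[
h\,\sigma_d(s)=\sigma_d(h\cdot s)\,c_d(h,s).
\]

\subsection{Sections which absorb carries}
We build our sections from the counting functions of Brooks \cite{Brooks}. Correcting the fibre coordinate in this way is in the spirit of Kapovich and Leeb \cite{KL}, and of the use of quasimorphisms by Hagen, Russell, Sisto and Spriano \cite{HRSS}.

\begin{lemma}\label{lem:sections}
There are sections $\sigma_d$, for $d\in E\cup\{0\}$, with $\sigma_0(1,e)=1$ and with the following properties.
\begin{enumerate}
\item The functions $\delta_d(s)=\sigma_0(s)^{-1}\sigma_d(s)$ and $s\mapsto c_d(h,s)$, for each fixed $h\in P_d$, are regular on $S_d$.
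\item If $d\in E$, then $c_d(h,s)\in\gen z$ for all $h\in P_d$ and $s\in S_d$.
\item If $d\in E$ and $G$ is transverse, then $c_d(f_d^{\,k},s)=1$ for all $k\in\Z$ and $s\in S_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The section $\sigma_0$.} No non-trivial element of $F$ is conjugate to its inverse, so the words $b_e^{\pm1}$, $e\in E$, are pairwise non-conjugate. None is a proper power. Hence there is $N\geq1$ such that the $N$th power of one of these words is never a subword of a positive power of another. Also, $b_e$ occurs in its own positive powers only at multiples of $|b_e|$.

For a reduced word $w$, let $\psi_d(w)$ be the number of occurrences of $b_d^N$ in $w$ minus the number of occurrences of $b_d^{-N}$, overlaps allowed. Put
\[
\psi=\sum_{d\in E}r_d\psi_d,\qquad \sigma_0(w,e)=w\,z^{\lfloor\psi(w)\rfloor}.
\]
As the $r_d$ are rational, $\psi(w)$ modulo $1$ is a regular function. For a letter $x$, the difference $\psi(xw)-\psi(w)$ depends on a bounded prefix of $w$. So $c_0(x,\cdot)$ is regular. Since $c_0(z^{\pm1},s)=z^{\pm1}$ and $c_0(hh',s)=c_0(h,h'\cdot s)c_0(h',s)$, every $c_0(h,\cdot)$ is regular.

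\emph{The orbits of $b_d$.} Fix $d\in E$, and write $b=b_d$ and $r=r_d$. Let $K=N\max_e|b_e|$, and let $W^\pm$ be the set of syllables which begin with $b^{\pm K}$. For $(w,e)\in W^\pm$, the word $b^{\pm1}w$ is reduced and lies in $R_e$. Each occurrence counted in $b^{\pm1}w$ but not in $w$ lies inside the prefix $b^{\pm(K+1)}$. Therefore
\begin{equation}\label{eq:ray}
b^{\pm1}\cdot(w,e)=(b^{\pm1}w,e)\in W^\pm,\qquad \psi(b^{\pm1}w)=\psi(w)\pm r .
\end{equation}

A $\gen b$-orbit in $S_d$ lies along a bi-infinite reduced path in one of the Schreier graphs. This path cannot follow the cycle for $(N+1)|b|$ edges, since by the choice of $N$ the orbit would then be $\{(1,d)\}$. A reduced path which leaves the cycle never returns. So the path descends through a tree, turns round or follows the cycle for a bounded time, and then ascends through a tree. (For $e=\infty$, regard the base vertex as the cycle.) Thus there is a constant $C$ such that each orbit has a member $s$ with $b^{C}\cdot s\in W^+$ and $b^{-C}\cdot s\in W^-$.

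By \eqref{eq:ray}, it follows that $\gen b$ acts freely on $S_d$, that the regular set $B=W^+\setminus b\cdot W^+$ meets each orbit exactly once, and that $b^{-2C}\cdot B\subseteq W^-$.

\emph{The section $\sigma_d$.} For $s_0=(w_0,e)\in B$ and $l\in\Z$ define
\[
\sigma_d(b^l\cdot s_0)=b^l\,w_0\,z^{\lfloor\psi(w_0)+lr\rfloor}.
\]
Property (2) is immediate, and (3) holds because $\alpha_dr=\gamma_d$.

By \eqref{eq:ray}, $\delta_d=1$ on $W^+$, that is, for $l\geq0$. For each fixed $l$ we have
\[
\delta_d(b^l\cdot s_0)=c_0(b^l,s_0)\,z^{\lfloor\psi(w_0)+lr\rfloor-\lfloor\psi(w_0)\rfloor},
\]
so $\delta_d$ is regular on $b^l\cdot B$. Choose $q\geq1$ with $qr\in\Z$. For $s\in W^-$, both $\sigma_0(s)$ and $\sigma_d(s)$ are multiplied on the left by $b^{-q}z^{-qr}$ when $s$ is replaced by $b^{-q}\cdot s$, so $\delta_d$ is unchanged. Hence, for $l\leq-2C$, the function $\delta_d$ takes finitely many values, and each level set is a finite union of languages $(b^{-q})^*L$ with $L$ regular. So $\delta_d$ is regular on $S_d$.

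Finally, $c_d(h,s)=\delta_d(h\cdot s)^{-1}c_0(h,s)\delta_d(s)$ is regular as well.
\end{proof}

\subsection{The action on three stacks}

\begin{theorem}\label{thm:hnn}
If the group $G$ of \eqref{eq:G} is transverse or central, then $G$ embeds into $3V$.
\end{theorem}

\begin{proof}
By the normal form theorem for graphs of groups \cite{Serre}, each $g\in G$ can be written uniquely as
\[
g=\sigma_0(s_1)\,t_{e_1}\,\sigma_{\bar e_1}(s_2)\,t_{e_2}\cdots t_{e_{p-1}}\,\sigma_{\bar e_{p-1}}(s_p)\,z^k,
\]
where $p\geq1$, $k\in\Z$, $s_i=(w_i,e_i)$ and $e_p=\infty$, and where $e_i\in E$ and $s_{i+1}\in S_{\bar e_i}$ for $i<p$. The syllables $s_1,\dots,s_p$ parametrise the cosets $g\gen z$.

\emph{Carries die out.} Suppose an element $c\in P_{e_1}$ is inserted just after the first factor. If $e_1=\infty$, it only changes $k$. Otherwise it passes $t_{e_1}$, acts on $s_2$ as $\theta_{e_1}(c)$, and leaves a carry $z^j$, by Lemma \ref{lem:sections}(2). If $e_2=\infty$, or if $G$ is central, this carry only changes $k$. Otherwise it passes $t_{e_2}$, acts on $s_3$ as $f_{\bar e_2}^{\,j}$, and leaves no carry, by Lemma \ref{lem:sections}(3).

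Put $n=3$ in the transverse case and $n=2$ in the central case. We have shown that only the first $n$ syllables, and $k$, are involved. By Lemma \ref{lem:sections}(1), for fixed $c$ the elements acting on these syllables, and the change in $k$, are regular functions of the first $n$ syllables.

\emph{The encoding.} Let $o=(1,\infty)$, and let $x$ be a letter of $F$. For $d\in E$, define a bijective prefix map $\iota_d\colon S_d\to S$ by
\[
(x,\infty)\mapsto(1,d),\qquad (x^{j+1},\infty)\mapsto(x^j,\infty)\quad(j\geq1),
\]
all other syllables being fixed. Given $g\gen z$, a stack $u\in S^{(\infty)}$ and $i\in\Z/n$, form the sequence
\[
s_1,\ \iota_{\bar e_1}(s_2),\ \dots,\ \iota_{\bar e_{p-1}}(s_p),\ u_1,\ u_2,\ \dots
\]
Every element of $S^{(\infty)}$ arises exactly once in this way: we recover $s_1,s_2,\dots$ in turn until we meet a syllable ending in $\infty$, and this must happen because each $\iota_d$ fixes $o$.

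Distribute the terms of the sequence cyclically among $n$ stacks, keeping their order, so that $u_1$ goes to stack $i$. Record which stack receives $s_1$. This gives a bijection
\[
G/\gen z\times S^{(\infty)}\times\Z/n\ \longrightarrow\ \Z/n\times\bigl(S^{(\infty)}\bigr)^n .
\]
In the central case we replace $G/\gen z$ by $G$ and record the word $z^k$ in a third coordinate. In both cases the range is a regular set $Z$ of triples of words, and $G$ acts on $Z$ by left multiplication on the first factor of the domain. The action is faithful: this is clear in the central case, and in the transverse case the kernel lies in $\gen z\cap t_e^{-1}\gen zt_e=\gen z\cap\gen{f_{\bar e}}=1$.

\emph{The generators act by prefix maps.} The first $n$ syllables are at the fronts of different stacks. As the $\iota_d$ are prefix maps, we may evaluate regular functions on these syllables and apply prefix maps to them.

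An element $h\in H$ replaces $s_1$ by $h\cdot s_1$ and inserts $c_0(h,s_1)$ after the first factor. So it acts by a prefix map.

Now consider $t_e$. If $s_1\neq(1,\bar e)$, then
\[
t_e\,\sigma_0(s_1)=\sigma_0(1,e)\,t_e\,\sigma_{\bar e}(s_1)\,\delta_{\bar e}(s_1)^{-1}.
\]
So we process the carry $\delta_{\bar e}(s_1)^{-1}$ as above, apply $\iota_{\bar e}$ to $s_1$, push $(1,e)$ onto the cyclically preceding stack, and record that this stack now comes first. This is a prefix map. On the remaining set, where $s_1=(1,\bar e)$, the element $t_e$ acts as the inverse of the map just described for $t_{\bar e}$.

Theorem \ref{thm:criterion} now gives the embedding.
\end{proof}

\section{An embedding $\Z^2\rtimes_A\Z\hookrightarrow4V$}\label{sec:sol}

Fix an integer $m\geq5$, and let $\beta>1$ satisfy $\beta+\beta^{-1}=m$. Let $\Gamma_m=\Z[\beta]\rtimes\gen\beta$ be the group of permutations of $\Z[\beta]$ generated by $y\mapsto y+1$ and $y\mapsto\beta y$. In this section we realise $\Gamma_m$ by prefix maps on quadruples of words.

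\subsection{Digits}
The expansions below are the recurrent configurations of a one-dimensional dissipative sandpile \cite{Dhar,SchV}. They are also a form of the arithmetic coding of toral automorphisms studied by Sidorov and Vershik \cite{SV}. We include the short proofs that we need.

A sequence of digits from $\{0,\dots,m-1\}$ is \emph{admissible} if almost all of its terms equal $2$ and it has no subword $01^j0$ with $j\geq0$. A \emph{tail} is a one-sided infinite admissible sequence. A tail is \emph{critical} if it begins with $1^j0$ for some $j\geq0$. For $k\geq1$, let $X_k$ be the word consisting of $k$ digits $m-1$, and let $Y_k=1^{k-1}0$. Let $X_0$ and $Y_0$ be empty.

Each tail is uniquely $X_k\,d\,\eta$ with $k\geq0$ and $d\leq m-2$ a digit. We define its \emph{successor} by
\[
(X_k\,d\,\eta)^+=Y_k\,(d+1)\,\eta .
\]
The map $d\eta\mapsto(d+1)\eta$ is a bijection from the tails not beginning with $m-1$ to the non-critical tails, and each tail is uniquely $Y_k\zeta$ with $\zeta$ non-critical. So $\xi\mapsto\xi^+$ is a permutation of the tails, and $\xi^+$ is critical exactly when $\xi$ begins with $m-1$. We write $\xi\mapsto\xi^-$ for the inverse.

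Let $\Omega$ be the set of admissible sequences $h=(h_i)_{i\in\Z}$. Putting $\lambda=h_{-1}h_{-2}\cdots$ and $\rho=h_0h_1\cdots$, we identify $\Omega$ with the set of pairs $(\lambda,\rho)$ of tails which are not both critical. Let $t$ be the shift, which moves the first digit of $\lambda$ to the front of $\rho$, and define
\[
a(\lambda,\rho)=
\begin{cases}
(\lambda,\rho^+)&\text{if }h_0\neq m-1,\\
(\lambda^+,\rho^+)&\text{if }h_0=m-1\text{ and }h_{-1}\neq m-1,\\
(\lambda^+,\rho^{++})&\text{if }h_0=h_{-1}=m-1.
\end{cases}
\]
In each case one of the resulting tails is non-critical, so $a$ maps $\Omega$ to itself.

\begin{lemma}\label{lem:digits}
The map $v(h)=\sum_i(h_i-2)\beta^i$ is a bijection $\Omega\to\Z[\beta]$, with $v(ah)=v(h)+1$ and $v(th)=\beta v(h)$.
\end{lemma}

\begin{proof}
The formula for $t$ is clear. To \emph{topple} a site is to subtract $m$ from its digit and add $1$ to each neighbouring digit; this does not change $v$. If $\rho=X_kd\eta$, then $\rho^+$ is obtained by adding $1$ at site $0$ and toppling the sites $0,\dots,k-1$, except that the unit sent to site $-1$ is discarded. So passing to $\rho^+$ adds $1$ to $v$ if $k=0$, and adds $1-\beta^{-1}$ otherwise. Likewise, passing to $\lambda^+$ adds $\beta^{-1}$ if $h_{-1}\neq m-1$, and $\beta^{-1}-1$ otherwise. The formula for $a$ follows in all three cases.

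Suppose $h\neq h'$ and $v(h)=v(h')$. Dividing by the minimal polynomial of $\beta$, we get $h_i-h'_i=mq_i-q_{i-1}-q_{i+1}$ for a non-zero, finitely supported sequence of integers $q$. Exchanging $h$ and $h'$ if necessary, we may assume that $\max q\geq1$. Let $[l,r]$ be a maximal interval on which $q$ attains its maximum. If $l=r$, then $h_l-h'_l\geq m$, which is impossible. Otherwise $h_i-h'_i$ is at least $m-1$ at $l$ and $r$, and at least $m-2$ between them. Then $h'_l=h'_r=0$ and $h'_i\leq1$ in between, so $h'$ is not admissible. Hence $v$ is injective.

Next, $a$ is onto. If $\rho$ is critical, then $(\lambda,\rho)=a(\lambda^-,\rho^-)$. If it is not, then $(\lambda,\rho)=a(\lambda,\rho^-)$ unless $\lambda$ and $\rho^-$ are both critical, in which case $(\lambda,\rho)=a(\lambda^-,\rho^{--})$. So the image of $v$ is $\Gamma_m$-invariant, and is therefore all of $\Z[\beta]$.
\end{proof}

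\subsection{Heavy and light runs}
A \emph{run} in a tail is a maximal subword of the form $X_k$ or $Y_k$ with $k\geq1$. Distinct runs are disjoint, and the digits in no run are called \emph{lone}. Taking the successor changes the type of the leading run, and may change the length of the next one. We will arrange that two runs which interact in this way are never stored in the same word.

Define functions $\ell,\ell'$ from tails to $\{0,1\}$ by $\ell(2^\omega)=\ell'(2^\omega)=1$ and, for a tail $c\xi$ with first digit $c$,
\[
\ell(c\xi)=\begin{cases}
\ell(\xi)&\text{if }c=m-1,\\
1-\ell(\xi)&\text{if }c=m-2,\\
1-\ell'(\xi)&\text{if }c\xi\text{ is critical},\\
1&\text{otherwise,}
\end{cases}
\]
\[
\ell'(c\xi)=\begin{cases}
\ell'(\xi)&\text{if }c\xi\text{ is critical},\\
\ell((c-1)\xi)&\text{otherwise.}
\end{cases}
\]
Since $m\geq5$, the cases are disjoint and agree with the values at $2^\omega$. The \emph{state} of a tail consists of $\ell$, $\ell'$ and whether the tail is critical. The state of $c\xi$ depends only on $c$ and the state of $\xi$, so it is computed by a finite automaton reading from right to left.

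A run $X_k$ followed by the tail $\tau$ is \emph{heavy} if $\ell(\tau)=1$. A run $Y_k$ followed by $\zeta$ is \emph{heavy} if $\ell'(\zeta)=1$. The other runs are \emph{light}. We record three consequences of the definitions.

First, if $\tau$ does not begin with $m-1$, then $\ell'(\tau^+)=\ell(\tau)$. So the leading runs of $X_k\tau$ and of its successor $Y_k\tau^+$ are both heavy or both light.

Second, for all $k\geq1$, the pair $(\ell,\ell')$ equals $(\ell(\tau),1-\ell(\tau))$ at $X_k\tau$ and $(1-\ell'(\zeta),\ell'(\zeta))$ at $Y_k\zeta$. So changing the length of a run to another positive integer changes neither the state of the tail nor which runs are heavy.

Third, suppose the leading run of $X_k\tau$ is light. Then either $\tau=(m-2)\eta$ with $\ell(\eta)=1$, or $\tau=c\eta$ is critical with $\ell'(\eta)=1$. The successor map is accordingly one of
\begin{equation}\label{eq:light}
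\begin{aligned}
X_k\,(m-2)\,\omega&\mapsto Y_k\,X_1\,\omega,&\qquad X_k\,Y_1\,\omega&\mapsto Y_k\,1\,\omega,\\
X_k\,(m-2)\,X_j\,\omega&\mapsto Y_k\,X_{j+1}\,\omega,& X_k\,Y_{j+1}\,\omega&\mapsto Y_k\,2\,Y_j\,\omega,
\end{aligned}
\end{equation}
where $\omega$ denotes the rest of the tail. Here $j\geq1$, the single digits shown are lone, and the second run, wherever one is shown, is heavy. By the first observation, every light run $Y_k$ appears on the right of one of these rules. Thus each light run in a tail begins exactly one of the six \emph{patterns}
\[
X_k(m-2),\quad X_k(m-2)X_j,\quad Y_kX_j,\quad X_kY_j,\quad Y_k1,\quad Y_k2Y_j,
\]
numbered $1$ to $6$, where the first is used only when the next digit is not $m-1$. A pattern contains no other light run, so patterns do not overlap.

\subsection{Storing a tail in two words}
Given a tail $\xi$, form a word $W(\xi)$ as follows. Delete the terminal $2$'s. Replace each occurrence of pattern $i$, with light run of length $k$, by a new letter $\pi_i$ followed by $k$ copies of a new letter $\bullet$. Replace each remaining run, which is heavy, by a single letter $\mathsf X$ or $\mathsf Y$ according to its type. Leave the remaining lone digits alone.

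Let $D(\xi)$ be the finite sequence which lists, from left to right, the length minus one of every heavy run of $\xi$, including those in patterns.

The map $W$ is a rational transduction, so its image $L$ is regular. By the second observation above, the state of $\xi$ depends only on $W(\xi)$, and it is a regular function on $L$. The pair $(W(\xi),D(\xi))$ determines $\xi$, and for a given value of $W(\xi)$ the sequence $D(\xi)$ can be any sequence of the appropriate length. Therefore
\[
(\xi,u)\mapsto\bigl(W(\xi),\,D(\xi)u\bigr)
\]
is a bijection from $\{\text{tails}\}\times\N^{(\infty)}$ to the box $L\times\N^{(\infty)}$. Operations on tails act on this box, with $u$ left unchanged.

\begin{lemma}\label{lem:tails}
For each digit $c$, the partial map $\xi\mapsto c\xi$ acts on $L\times\N^{(\infty)}$ as a prefix map. So does $\xi\mapsto\xi^+$.
\end{lemma}

\begin{proof}
\emph{Prefixing a digit.} The state of $\xi$ tells us whether $c\xi$ is a tail, whether $c$ is lone in it and, if not, whether its run is heavy. If $c$ is lone, we prefix $c$ to $W$, except that $2\cdot2^\omega=2^\omega$. Otherwise $c$ extends a leading $X_k$ or $Y_k$ of $\xi$, where $k\geq0$, and there are two cases.
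\begin{itemize}
\item The resulting run is heavy. If $k=0$, we prefix $\mathsf X$ or $\mathsf Y$ to $W$ and push $0$ onto the stack. If $k\geq1$, we add $1$ to the first term of the stack.
\item The resulting run is light. If $k\geq1$, we replace the leading $\pi_i$ by $\pi_i\bullet$. If $k=0$, the rest of the new pattern is represented by the first one or two letters of $W(\xi)$, and we replace these by the appropriate $\pi_i\bullet$.
\end{itemize}
Each of these is a prefix map. Note that the stack is neither read nor changed unless $c$ lies in a heavy run. It follows that the first digit of a tail is a regular function, and that removing it is a prefix map.

\emph{The successor.} Write $\xi=X_k\tau$ and $\tau=d\eta$, with $d\leq m-2$. The first letter of $W(\xi)$ distinguishes three cases.

If $k=0$, we remove $d$ and prefix $d+1$.

If the leading run is light, we use \eqref{eq:light}. We replace $\pi_1$ by $\pi_3$ and push $0$; or we replace $\pi_2$ by $\pi_3$ and add $1$ to the first term of the stack. For $\pi_4$ we inspect the first term. If it is $0$, we pop it and replace $\pi_4$ by $\pi_5$. Otherwise we subtract $1$ from it and replace $\pi_4$ by $\pi_6$. The letters $\bullet^k$ and everything after them stay as they are.

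If the leading run is heavy, then $W(\xi)=\mathsf X\,W(\tau)$ and $W(\xi^+)=\mathsf Y\,W(\tau^+)$, and both stacks begin with $k-1$. The digit $d$ lies in a run of $\tau$ only if $\tau$ is critical, and then $\ell(\tau)=1$ gives $\ell'(\eta)=0$. The digit $d+1$ lies in a run of $\tau^+$ only if $d=m-2$, and then $\ell(\tau)=1$ gives $\ell(\eta)=0$. So neither digit lies in a heavy run. By the first part of the proof, $D(\tau)=D(\tau^+)$, and $W(\tau)\mapsto W(\tau^+)$ is a prefix map on words. We apply it behind the first letter, change that letter from $\mathsf X$ to $\mathsf Y$, and leave the stack alone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
By Lemma \ref{lem:digits}, the group $\Gamma_m$ acts faithfully on $\Omega\times\N^{(\infty)}\times\N^{(\infty)}$ through the first factor. Encoding $\lambda$ and $\rho$ separately identifies this set with the subset of $(L\times\N^{(\infty)})^2$ on which the two tails are not both critical, and this is a regular set of quadruples. By Lemma \ref{lem:tails}, the generators $a$ and $t$ act by prefix maps. So $\Gamma_m$ embeds into $4V$ by Theorem \ref{thm:criterion}.

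Now let $A$ be as in the theorem. Some power $A^k$ has determinant $1$ and trace $m\geq5$. Letting $\beta$ act as $A^k$ makes $\Z^2$ a finitely generated torsion-free $\Z[\beta]$-module of rank one, and so it embeds into $\Z[\beta]$. Thus the finite index subgroup $\Z^2\rtimes_{A^k}\Z$ embeds into $\Gamma_m$, and Lemma \ref{lem:finite} completes the proof.
\end{proof}

\section{Embedding $3$-manifold groups in $4V$}

In this section we apply our embeddings to $3$-manifolds. By Lemma \ref{lem:finite}, we may pass to finite covers at will. We refer to \cite{AFW} for the standard facts used.

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $M$ be a graph manifold. After passing to a finite cover, each JSJ piece is a product $\Sigma_v\times S^1$, where $\Sigma_v$ is a compact orientable surface of negative Euler characteristic (see \cite{KL}). The fibres on the two sides of a JSJ torus generate different cyclic subgroups of its fundamental group. So $\pi_1(M)$ is the fundamental group of a graph of groups with vertex groups $F_v\times\gen{z_v}$, where $F_v=\pi_1(\Sigma_v)$ is free. The group of an edge $e$ leaving $v$ is $\gen{b_e,z_v}$, with $b_e$ a boundary element of $\Sigma_v$.

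Boundary elements are not proper powers, and those of different boundary components are not conjugate, even up to inversion. This remains true in the free product $F$ of all the $F_v$. Form the group $G$ of \eqref{eq:G} from $F$, the $b_e$ and the gluing maps of $M$, writing $z$ for every $z_v$. The condition on fibres says that $G$ is transverse. The natural map $\pi_1(M)\to G$ is injective on vertex groups and takes reduced words to reduced words, so it is injective. Theorem \ref{thm:hnn} applies.

If $M$ is closed and Seifert fibred over a hyperbolic orbifold, then a finite cover is an oriented circle bundle over a closed orientable surface of genus at least two. Cutting along the torus over a non-separating simple closed curve exhibits its group as a central group of the form \eqref{eq:G}. Theorem \ref{thm:hnn} applies again.
\end{proof}

We can now assemble the main result.

\medskip
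\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Let $M$ be a compact aspherical $3$-manifold with empty or toroidal boundary which is not a closed Nil-manifold. Then $\pi_1(M)$ embeds into $4V$, and it embeds into $3V$ if $M$ is not a closed Sol-manifold.}

\begin{proof}
We may assume that $M$ is orientable. By geometrisation, one of the following holds.
\begin{itemize}
\item $M$ has a hyperbolic piece. Then $\pi_1(M)$ embeds into $2V$ by Theorems \ref{thm:special} and \ref{thm:raag}.
\item $M$ is closed and flat, or is Seifert fibred with non-empty boundary. Then $\pi_1(M)$ is virtually $\Z^3$ or virtually the product of a free group with $\Z$, and Theorem \ref{thm:raag} applies.
\item $M$ is a graph manifold, or is closed with geometry $\mathbb H^2\times\mathbb R$ or $\SL$. Then $\pi_1(M)$ embeds into $3V$ by Theorem \ref{thm:graph}.
\item $M$ is a closed Sol-manifold. Then it is finitely covered by a torus bundle with Anosov monodromy, and $\pi_1(M)$ embeds into $4V$ by Theorem \ref{thm:sol}.\qedhere
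\end{itemize}
\end{proof}

\end{document}
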